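\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\pten}{\mathbin{\widehat{\otimes}_\pi}}
\newcommand{\iten}{\mathbin{\widehat{\otimes}_\varepsilon}}

\begin{document}

\title[The Daugavet property and full factors]{The Daugavet property for tensor products of C$^*$-algebras and von Neumann preduals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ and $N$ be diffuse von Neumann algebras with separable preduals. We prove that the injective tensor product of $M_*$ and $N_*$ has the Daugavet property if and only if neither algebra has a full factor as a direct summand. For a II$_1$ factor, the Daugavet property of $M_*\iten M_*$ is thus equivalent to property $\Gamma$. The projective tensor product of two diffuse nuclear C$^*$-algebras has the Daugavet property, whereas that of a diffuse full factor and an infinite-dimensional C$^*$-algebra never does.
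\end{abstract}

\maketitle

\section{Introduction}

The \emph{Daugavet property} (\emph{DPr}) of a Banach space $X$ is the requirement that
\[
\|\id_X+T\|=1+\|T\|
\]
for every rank-one operator $T$ on $X$. The model examples are $C[0,1]$ and $L_1[0,1]$, and \cite{KSSW,Wer} give the basic theory. Both examples have non-commutative versions. All spaces in this paper are complex, and a C$^*$-algebra $A$ is called \emph{diffuse} if it is non-zero and has no non-zero projection $p$ with $pAp=\CC p$.

\begin{theorem}[\cite{BM,Oik}]\label{t:known}
A C$^*$-algebra has the DPr if and only if it is diffuse. The predual of a von Neumann algebra has the DPr if and only if the algebra is diffuse.
\end{theorem}

In 2001, Werner asked whether the DPr passes from two spaces $X$ and $Y$ to their projective tensor product $X\pten Y$ or to their injective tensor product $X\iten Y$ \cite[Section 6]{Wer}. Assuming it for only one of the spaces is not enough \cite{KKW}. In the commutative setting the answer is positive. Rueda Zoca, Tradacete and Villanueva \cite{RTV} proved that $L_1(\mu)\iten L_1(\nu)$ has the DPr for atomless measures, and that so does the projective tensor product of two $L_1$-preduals with the DPr. The latter class includes all diffuse commutative C$^*$-algebras.

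Later positive results rest on stronger forms of the property. The \emph{weak operator Daugavet property} (\emph{WODP}) of Mart\'in and Rueda Zoca implies the DPr and is stable under projective tensor products \cite[Theorem 5.4]{MR}; see also \cite{DMP}. If $X^*$ and $Y^*$ have the WODP, then $X\iten Y$ has the DPr \cite{RZ}. Preduals of diffuse von Neumann algebras have the still stronger operator Daugavet property \cite{HNSX} (see \cite{QLL} for the semifinite case), which settles the question for their projective tensor products. In the other direction, Hamad recently constructed a space with the DPr and without the WODP \cite{Ham1}, and then separable spaces that answer both parts of Werner's question in the negative \cite{Ham2}.

As far as we know, the non-commutative versions of the two theorems of \cite{RTV} have remained open: Werner's question for \emph{injective} products of von Neumann preduals, and for \emph{projective} products of C$^*$-algebras. We show that both have a negative answer, and that the obstruction is fullness in the sense of Connes (see Section~\ref{s:algebras}). For preduals it is the only obstruction.

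\begin{theorem}[Main result]\label{t:main}
Let $M$ and $N$ be diffuse von Neumann algebras with separable preduals, and let $A$ and $B$ be diffuse C$^*$-algebras.
\begin{enumerate}[$(a)$]
\item $M_*\iten N_*$ has the DPr if and only if neither $M$ nor $N$ has a full factor as a direct summand.
\item If $M$ has a full factor as a direct summand, then $A\pten M$ fails the DPr.
\item If $A$ and $B$ are nuclear, then $A\pten B$ has the DPr.
\end{enumerate}
\end{theorem}

The theorem combines Theorems~\ref{t:nuclear}, \ref{t:nonfull} and~\ref{t:full} below. For example, the free group factor $L(\mathbb F_2)$ is full and the hyperfinite II$_1$ factor $R$ is not. Hence $R_*\iten R_*$ has the DPr, while $L_1[0,1]\iten L(\mathbb F_2)_*$ and $C[0,1]\pten L(\mathbb F_2)$ fail it.

Our starting point is the method by which Cabezas, Mart\'in and Peralta \cite{CMP} obtained the polynomial Daugavet property of JB$^*$-triples. They overwrite a point of the unit ball on a small corner of the bidual. The norm detects the change, but a fixed polynomial does not, by sequential strong$^*$ continuity. In our setting the modified point is
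\begin{equation}\label{e:glue}
(1-e)x(1-e)+eye,
\end{equation}
where $e$ is a small projection. For a tensor product one must also move a given bilinear form into the corner $e$ without increasing its norm. Nuclearity allows this, and so does the existence of centralizing sequences. On a full factor we construct forms that cannot be moved. Every nearby form then ignores the modification \eqref{e:glue}, and this makes the DPr fail.

The construction uses antisymmetric $3\times 3$ matrices. With scalar entries, they belong to the family of Hilbertian subspaces of the trace class that Haagerup and Itoh \cite{HI} used to estimate Grothendieck constants. Here one entry ranges over a space of operators, and the kernels of the resulting matrices force commutation relations.

Section~\ref{s:tensor} contains the Banach space tools and Section~\ref{s:algebras} the operator algebraic ones. The three theorems are proved in Section~\ref{s:main}.

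\section{Revisiting the Daugavet property in tensor products}\label{s:tensor}

We write $\Ball_X$ for the closed unit ball of $X$. The dual of $X\pten Y$ is the space of bounded bilinear forms on $X\times Y$. On its unit ball, weak$^*$ convergence is pointwise convergence. Likewise, the dual of an $m$-fold projective tensor product consists of $m$-linear forms, and the dual of the symmetric projective tensor product $\widehat{\otimes}_{\pi,s,m}X$ consists of $m$-homogeneous polynomials. For von Neumann algebras $M$ and $N$, the space $M_*\iten N_*$ is the closure of $M_*\otimes N_*$ in the space of bilinear forms on $M\times N$.

We shall use the following geometric descriptions of the DPr.

\begin{proposition}[{\cite[Section 2]{KSSW}, \cite[Lemma 3]{Shv}}]\label{p:criteria}
For a Banach space $X$, each of the following conditions is equivalent to the DPr.
\begin{enumerate}[$(a)$]
\item For all norm-one $\Phi\in X$ and all $\varepsilon>0$, the set $\{G\in\Ball_X\colon\|G+\Phi\|>2-\varepsilon\}$ meets every slice of $\Ball_X$.
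\item All the sets in $(a)$ are weakly dense in $\Ball_X$.
\item For all norm-one $\Phi\in X^*$ and all $\varepsilon>0$, the set $\{G\in\Ball_{X^*}\colon\|G+\Phi\|>2-\varepsilon\}$ meets every weak$^*$ slice of $\Ball_{X^*}$.
\item All the sets in $(c)$ are weak$^*$ dense in $\Ball_{X^*}$.
\end{enumerate}
\end{proposition}

To disprove $(b)$ and $(d)$ we need forms that attain their norm at many points. They come from the next lemma, a weighted variant of John's maximal volume argument. Here $e_1$ is the first unit vector of $\ell_\infty^d$.

\begin{lemma}\label{l:contact}
Let $E$ be a $d$-dimensional normed space, let $v\in\Ball_E$ and $\ell\in E^*$ satisfy $\ell(v)=1$, and let $0<\eta<1$. There is a contraction $V\colon\ell_\infty^d\to E$ such that $\re\ell(Ve_1)>1-\eta$ and the set
\[
\mathcal C=\{Vs\colon \|s\|_\infty\leq1,\ \|Vs\|=1\}
\]
spans $E$.
\end{lemma}

\begin{proof}
Fix a basis of $E$. For $t>0$, let $V$ maximize
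\[
\Lambda(V)=\re\ell(Ve_1)+t\log|\det V|
\]
over the contractions. The contraction $s\mapsto s_1v$ is a limit of invertible contractions, and $|\det|$ is bounded on the contractions. Hence $\re\ell(Ve_1)>1-\eta$ if $t$ is small. Fix such a $t$.

Let $f\in E^*$ vanish on $\mathcal C$. For $w\in E$ and $\lambda\in\CC$, put $V_\lambda s=Vs+\lambda f(Vs)w$. By compactness, $f(Vs)$ is small whenever $\|s\|_\infty\le1$ and $\|Vs\|$ is close to $1$. Therefore $\|V_\lambda\|\leq1+o(|\lambda|)$ as $\lambda\to0$. Since $\det V_\lambda=(1+\lambda f(w))\det V$, the value of $\Lambda$ at $V_\lambda/\max\{1,\|V_\lambda\|\}$ is
\[
\Lambda(V)+\re\bigl(\lambda\,[f(Ve_1)\ell(w)+tf(w)]\bigr)+o(|\lambda|).
\]
By maximality, the bracket vanishes for every $w$. Taking $w=Ve_1$ gives $f(Ve_1)=0$, and then $f=0$.
\end{proof}

\section{A closer look at C$^*$-algebras and full factors}\label{s:algebras}

The dual of a C$^*$-algebra is a bimodule under $(a\cdot\psi\cdot b)(x)=\psi(bxa)$. Two elements $w,y$ are \emph{orthogonal} if $w^*y=yw^*=0$, and in that case $\|w+y\|=\max\{\|w\|,\|y\|\}$. The strong$^*$ topology of a C$^*$-algebra is given by the seminorms $\psi(x^*x+xx^*)^{1/2}$, with $\psi$ a state. When speaking of strong$^*$ convergence or density in a von Neumann algebra, we use normal states only.

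Scalar polynomials on a C$^*$-algebra are sequentially strong$^*$ continuous. This is observed in \cite[Section 3]{CMP} as a consequence of \cite[Theorem 3.9]{PVWY}. We use it in the following form, which is the key step of \cite{CMP}.

\begin{lemma}\label{l:invisible}
Let $(e_n)$ be mutually orthogonal projections in a unital C$^*$-algebra $B$, and let $x,y\in\Ball_B$. Then $x_n=(1-e_n)x(1-e_n)+e_nye_n$ lies in $\Ball_B$, and $P(x_n)\to P(x)$ for every scalar polynomial $P$ on $B$.
\end{lemma}

\begin{proof}
The two summands of $x_n$ are orthogonal. Since $\sum_n\psi(e_n)<\infty$ for every positive functional $\psi$, the sequences $(e_nb)$, $(be_n)$ and $(e_nbe_n)$ are strong$^*$ null for each $b\in B$. Hence so is $(x_n-x)$.
\end{proof}

In a diffuse nuclear algebra, the identity map can be approximately recovered from such corners.

\begin{lemma}\label{l:nuclear}
Let $A$ be a diffuse nuclear C$^*$-algebra, let $F\subset A$ be finite, and let $\varepsilon>0$. There are mutually orthogonal projections $e_n\in A^{**}$ and finite-rank contractions $T_n\colon A\to A$ such that, for all $n$,
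\[
\|T_na-a\|<\varepsilon\quad(a\in F),\qquad T_n^{**}(x)=T_n^{**}(e_nxe_n)\quad(x\in A^{**}).
\]
\end{lemma}

\begin{proof}
By nuclearity \cite{BO}, there are completely positive contractions $\alpha\colon A\to M_k$ and $\beta\colon M_k\to A$ with $\|\beta\alpha(a)-a\|<\varepsilon$ on $F$. Represent $A$ on $H=\bigoplus_iH_i$, using one irreducible representation from each equivalence class. Then $A''=\prod_iB(H_i)$ is a direct summand of $A^{**}$. As $A$ is diffuse, $A\cap K(H)=\{0\}$. So $\alpha$ extends to a completely positive contraction on $\mathcal A=A+K(H)+\CC1$ that vanishes on $K(H)$.

Glimm's lemma \cite[11.2.1]{Dix} says that a state of a unital C$^*$-algebra of operators which vanishes on its compact elements is a weak$^*$ limit of vector states. Apply it to $M_k(\mathcal A)$ and the positive functional $[a_{ij}]\mapsto\sum_{i,j}\alpha(a_{ij})_{ij}$. This gives a net of operators $W_\lambda\colon\CC^k\to H$ with $W_\lambda^*aW_\lambda\to\alpha(a)$ for all $a\in\mathcal A$. In particular, $\limsup\|W_\lambda\|\leq1$, and $\|eW_\lambda\|\to0$ for every finite-rank projection $e$.

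Suppose that finite-rank projections $e_1,\dots,e_{n-1}\in A''$ have been chosen. A small perturbation of a suitable $W_\lambda$ is a contraction $W_n$ such that $\|\beta(W_n^*aW_n)-a\|<\varepsilon$ on $F$, and whose range lies in finitely many $H_i$ and is orthogonal to $e_1+\dots+e_{n-1}$. Let $e_n\in A''$ be the projection onto the span of the components in the $H_i$ of the vectors in this range. It has finite rank and is orthogonal to the previous projections. Put $T_na=\beta(W_n^*aW_n)$.
\end{proof}

We turn to von Neumann algebras with separable predual. A bounded sequence $(x_n)$ in such an algebra $M$ is \emph{centralizing} if $\|x_n\cdot\psi-\psi\cdot x_n\|\to0$ for all $\psi\in M_*$. A factor is \emph{full} if for every centralizing sequence there are scalars $\lambda_n$ with $x_n-\lambda_n1\to0$ strong$^*$ \cite{Co74}. A II$_1$ factor is full exactly when it fails property $\Gamma$ of Murray and von Neumann.

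\begin{lemma}\label{l:central}
Let $M$ have separable predual and no full factor as a direct summand, and let $0<\delta<1$. Then $M$ contains a centralizing sequence of projections that converges weak$^*$ to $\delta1$.
\end{lemma}

\begin{proof}
The algebra $M$ is a countable direct sum of non-full factors and, possibly, an algebra with diffuse centre. It suffices to treat each summand. A diffuse centre is isomorphic to $L_\infty[0,1]$, where we take the indicator functions of the sets $\{t\colon nt \bmod 1<\delta\}$.

For a non-full factor, the asymptotic centralizer $M_\omega$ is a finite von Neumann algebra without minimal projections. Its trace is the weak$^*$ limit along $\omega$, and its projections lift to sequences of projections; see \cite{Co74} and \cite[Section XIV.4]{Tak}. Lift a projection of trace $\delta$ and pass to a subsequence.
\end{proof}

For full factors we rely on the following theorem. It is due to Connes in type II$_1$ and to Marrakchi in general.

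\begin{theorem}[\cite{Co76,Mar}]\label{t:compacts}
If $Q$ is a full factor in standard form on $L^2(Q)$, then the C$^*$-algebra generated by $Q$ and $Q'$ contains the compact operators.
\end{theorem}

Let $\varphi$ be a faithful normal state of $Q$, with representing vector $\xi_\varphi$, modular operator $\Delta_\varphi$ and modular group $(\sigma_t^\varphi)$. We recall some modular theory from \cite{Tak}. The elements with compact Arveson spectrum for $(\sigma_t^\varphi)$ form a strong$^*$ dense unital $*$-subalgebra $Q_0$. The map $\sigma=\sigma^\varphi_{-i}$ is a linear bijection of $Q_0$ with $\sigma(1)=1$, and
\begin{equation}\label{e:KMS}
\Delta_\varphi a\xi_\varphi=\sigma(a)\xi_\varphi,\qquad \varphi\cdot a=\sigma(a)\cdot\varphi\qquad(a\in Q_0).
\end{equation}
If $\varphi$ is a trace, then $Q_0=Q$ and $\sigma$ is the identity. On a full factor, the second relation in \eqref{e:KMS} determines $\varphi$ in a stable way.

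\begin{proposition}\label{p:rigid}
Let $Q$ be a full factor and $\varphi$ a faithful normal state. Let $(h_\alpha)$ be a net in $Q^*$ such that $\limsup\|h_\alpha\|\leq1$, $h_\alpha\to\varphi$ weak$^*$, and
\[
\|h_\alpha\cdot a-\sigma(a)\cdot h_\alpha\|\to0\qquad(a\in Q_0).
\]
Then $\|h_\alpha-\varphi\|\to0$.
\end{proposition}

\begin{proof}
Otherwise we may assume that $\|h_\alpha-\varphi\|>\varepsilon>0$ for all $\alpha$. We first reduce to normal states. Given $\eta>0$ and finite sets $F\subset Q_0$ and $S\subset Q$, consider on $Q_*$ the equivalent norm
\[
\max\Bigl\{(1+\eta)^{-1}\|h\|,\ \eta^{-1}\max_{a\in F}\|h\cdot a-\sigma(a)\cdot h\|\Bigr\}.
\]
Its bidual norm on $Q^*$ is given by the same formula. Some $h_\alpha$ lies both in the unit ball of the bidual norm and in the weak$^*$ open set
\[
\{h\colon \|h-\varphi\|>\varepsilon,\ |h(y)-\varphi(y)|<\eta\text{ for }y\in S\}.
\]
By Goldstine's theorem, so does a normal functional. Re-indexing by $(F,S,\eta)$, we may assume that all $h_\alpha$ are normal. As $h_\alpha(1)\to1$ and $\|h_\alpha\|\to1$, the polar decomposition and the Cauchy--Schwarz inequality give $\|h_\alpha-|h_\alpha|\|\to0$. After decreasing $\varepsilon$, we may thus assume that each $h_\alpha$ is a normal state. Let $\xi_\alpha$ be its representing vector in the positive cone of $L^2(Q)$.

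Let $\mathcal U$ be an ultrafilter containing the tails of the index set, and let $\mathcal H$ be the Hilbert space ultrapower of $L^2(Q)$. Bounded nets in $Q$ act on $\mathcal H$ coordinatewise and generate a von Neumann algebra $\mathcal M$, which contains $Q$ as the constant nets. By a theorem of Raynaud \cite{Ray} (see also \cite[Section 3]{AH}), $\mathcal M$ is in standard form on $\mathcal H$, with the ultrapowers of the conjugation $J$ and of the positive cone. The vector $\xi=(\xi_\alpha)$ defines a normal state $h$ of $\mathcal M$ with $h|_Q=\varphi$ and
\begin{equation}\label{e:KMS2}
h(ay)=h(y\sigma(a))\qquad(a\in Q_0,\ y\in\mathcal M).
\end{equation}
Indeed, \eqref{e:KMS2} holds by hypothesis when $y$ is a bounded net, and these elements are weak$^*$ dense in $\mathcal M$.

Let $p$ be the support of $h$. Taking $y=\sigma(a)^*(1-p)$ in \eqref{e:KMS2} gives $(1-p)\sigma(a)p=0$. Since $\sigma(Q_0)=Q_0$ is self-adjoint, $p$ commutes with $Q_0$. The algebra $p\mathcal Mp$ is in standard form on $pJpJ\mathcal H$, where $\xi$ is cyclic and separating with conjugation $J$ \cite{Haa}. Let $\Delta$ be the corresponding modular operator. For $a\in Q_0$ and $y\in p\mathcal Mp$, \eqref{e:KMS2} gives
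\[
\langle\Delta^{1/2}a\xi,\Delta^{1/2}y\xi\rangle=h(ay^*)=\langle\sigma(a)\xi,y\xi\rangle .
\]
As $p\mathcal Mp\,\xi$ is a core for $\Delta^{1/2}$, we obtain $\Delta a\xi=\sigma(a)\xi$. Consequently
\[
\langle\Delta^ka\xi,a\xi\rangle=\varphi(a^*\sigma^k(a))=\langle\Delta_\varphi^ka\xi_\varphi,a\xi_\varphi\rangle\qquad(k\geq0).
\]
The spectral measure of $\Delta_\varphi$ at $a\xi_\varphi$ has compact support, so it is determined by its moments. It therefore equals the spectral measure of $\Delta$ at $a\xi$. Integrating the square root, using $\Delta^{1/2}a\xi=Ja^*\xi$ and polarizing, we get
\begin{equation}\label{e:binormal}
\lim_{\mathcal U}\langle Jb^*\xi_\alpha,a\xi_\alpha\rangle=\langle Jb^*\xi_\varphi,a\xi_\varphi\rangle\qquad(a,b\in Q_0).
\end{equation}
For arbitrary $a,b\in Q$, both sides are bounded in modulus by $\varphi(a^*a)^{1/2}\varphi(bb^*)^{1/2}$. So \eqref{e:binormal} extends to $Q$ by strong$^*$ density.

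Thus the vector states of the $\xi_\alpha$ converge along $\mathcal U$ to that of $\xi_\varphi$ at every operator $a^*Jb^*J$, hence on the C$^*$-algebra generated by $Q$ and $Q'$. By Theorem~\ref{t:compacts}, this algebra contains the projection onto $\CC\xi_\varphi$. So $\lim_{\mathcal U}|\langle\xi_\alpha,\xi_\varphi\rangle|=1$, and $\lim_{\mathcal U}\|h_\alpha-\varphi\|=0$, a contradiction.
\end{proof}

We finish with two standard facts about almost norming elements.

\begin{lemma}\label{l:support}
Let $M$ be a von Neumann algebra.
\begin{enumerate}[$(a)$]
\item If $X\in M^*$ and $w\in M$ is a partial isometry, then $X\cdot(1-ww^*)$ and $(1-w^*w)\cdot X$ have norm at most $(\|X\|^2-|X(w)|^2)^{1/2}$.
\item Let $Y\in M_*$, and let $X_\gamma\to Y$ weak$^*$ in $M^*$ with $\|X_\gamma\|\leq\|Y\|$. If $k\in M$ and $Y\cdot k=0$, then $\|X_\gamma\cdot k\|\to0$. If $k\cdot Y=0$, then $\|k\cdot X_\gamma\|\to0$.
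\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in\Ball_M$ and $|\lambda|^2+|\mu|^2\leq1$, the elements $\lambda w+\mu(1-ww^*)y$ and $\lambda w+\mu y(1-w^*w)$ lie in $\Ball_M$. This gives $(a)$. By the polar decomposition of $Y$, there is a partial isometry $w$ with $Y(w)=\|Y\|$ such that $Y\cdot k=0$ implies $k=(1-ww^*)k$, and $k\cdot Y=0$ implies $k=k(1-w^*w)$. Now $(b)$ follows from $(a)$.
\end{proof}

The second fact is a form of the uniform complex convexity of duals of C$^*$-algebras, a result of Haagerup published in \cite{DGT}.

\begin{lemma}\label{l:convex}
Let $H$ be a bilinear form of norm at most one on a product $A\times M$ of C$^*$-algebras. If $w,y\in\Ball_M$ are orthogonal, then
\[
\|H(\cdot,y)\|^2\leq8\bigl(1-\|H(\cdot,w)\|\bigr).
\]
\end{lemma}

\begin{proof}
Put $f=H(\cdot,w)$ and $g=H(\cdot,y)$, so that $\|f+\zeta g\|\leq1$ for $\zeta\in\TT$. Let $u\in A^{**}$ be unitary, $x\in\Ball_{A^{**}}$ and $t>0$. The unitary $u_\zeta=u\exp(it(\bar\zeta x+\zeta x^*))$ is within $2t^2$ of $u+itu(\bar\zeta x+\zeta x^*)$. Averaging $(f+\zeta g)(u_\zeta)$ over $\TT$ gives
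\[
|f(u)+it\,g(ux)|\leq1+2t^2.
\]
By the Russo--Dye theorem, $\|f\|+t\|g\|\leq1+2t^2$. It remains to optimize in $t$.
\end{proof}

\section{Main results}\label{s:main}

We begin with the positive results. The first holds for any number of factors and for symmetric products.

\begin{theorem}\label{t:nuclear}
If $A_1,\dots,A_m$ are diffuse nuclear C$^*$-algebras, then $A_1\pten\cdots\pten A_m$ and $\widehat{\otimes}_{\pi,s,m}A_1$ have the DPr.
\end{theorem}

\begin{proof}
Let $Z$ be either space. We regard the elements of $Z^*$ as polynomials on $A$, where $A=A_1\oplus_\infty\dots\oplus_\infty A_m$ in the first case and $A=A_1$ in the second. The Aron--Berner extension $P\mapsto\widetilde P$ to $A^{**}$ is linear and isometric \cite{AB,DG}. We verify Proposition~\ref{p:criteria}$(c)$.

Let $\Phi\in Z^*$ and $z\in Z$ have norm one, and let $\varepsilon>0$. Choose $G\in\Ball_{Z^*}$ with $\langle G,z\rangle=1$, and $x,y\in\Ball_A$ with $\re\Phi(x)>1-\varepsilon$ and $\re G(y)>1-\varepsilon$. Apply Lemma~\ref{l:nuclear}, in the first case to each $A_j$ separately and taking direct sums. Since $z$ is a limit of finite tensors, the finite sets and the tolerance can be chosen so that $G_n=G\circ T_n\in\Ball_{Z^*}$ satisfies
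\[
\re\langle G_n,z\rangle>1-\varepsilon,\qquad\re G_n(y)>1-\varepsilon\qquad(n\in\mathbb N).
\]
Put $x_n=(1-e_n)x(1-e_n)+e_nye_n$. Then $T_n^{**}x_n=T_ny$, so $\widetilde G_n(x_n)=G_n(y)$. Lemma~\ref{l:invisible}, applied to the C$^*$-algebra $A^{**}$, gives $\widetilde\Phi(x_n)\to\Phi(x)$. Hence $\|G_n+\Phi\|>2-2\varepsilon$ for large $n$.
\end{proof}

For preduals, centralizing projections take the place of the $e_n$.

\begin{theorem}\label{t:nonfull}
Let $M$ and $N$ be non-zero von Neumann algebras with separable preduals, neither of which has a full factor as a direct summand. Then $M_*\iten N_*$ has the DPr.
\end{theorem}

\begin{proof}
We verify Proposition~\ref{p:criteria}$(a)$. Let $\Phi$ be a norm-one element, and let $G$ be a norm-one element of the slice defined by $\re f>1-\varepsilon$. By density, we may assume that $\Phi,G\in M_*\otimes N_*$. By weak$^*$ compactness, there are $x_0,x_1\in\Ball_M$ and $y_0,y_1\in\Ball_N$ with $\Phi(x_0,y_0)=G(x_1,y_1)=1$.

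Fix $0<\delta<\min\{1,\varepsilon/4\}$, and take $(p_n)$ in $M$ as in Lemma~\ref{l:central}. Define
\[
T_n\psi=\delta^{-1}p_n\cdot\psi\cdot p_n,\qquad u_n=(1-p_n)x_0(1-p_n)+p_nx_1p_n\in\Ball_M .
\]
Let $\psi\in M_*$ have polar decomposition $\psi=v\cdot|\psi|$. Since $(p_n)$ is centralizing, $\delta T_n\psi$ differs by a norm null sequence both from $\psi\cdot p_n$ and from $vp_n\cdot|\psi|\cdot p_n$. As $p_n\to\delta1$ weak$^*$, it follows that
\begin{gather*}
\limsup_n\|T_n\psi\|\leq\|\psi\|,\qquad T_n\psi\to\psi\text{ weakly},\\
(T_n\psi)(u_n)=(T_n\psi)(x_1)\to\psi(x_1),\qquad\psi(u_n)\to\psi\bigl((1-\delta)x_0+\delta x_1\bigr).
\end{gather*}
The $T_n$ are uniformly bounded, so the first estimate holds uniformly on the unit ball of each finite-dimensional subspace. Define $S_m$ and $v_m$ in the same way for $N$, and put $G_{n,m}=(T_n\otimes S_m)G$.

The injective norm respects subspaces, so $\limsup_{n,m}\|G_{n,m}\|\leq1$. Moreover,
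\[
\lim_n\lim_mf(G_{n,m})=f(G),\qquad\lim_n\lim_m\re(G_{n,m}+\Phi)(u_n,v_m)\geq2-4\delta.
\]
For suitable $n$ and $m$, the element $G'=G_{n,m}/\max\{1,\|G_{n,m}\|\}$ therefore lies in the slice and satisfies $\|G'+\Phi\|>2-\varepsilon$.
\end{proof}

We come to the obstruction.

\begin{theorem}\label{t:full}
Let $M$ be a von Neumann algebra that has a diffuse full factor with separable predual as a direct summand.
\begin{enumerate}[$(a)$]
\item $A\pten M$ fails the DPr for every infinite-dimensional C$^*$-algebra $A$.
\item $A_*\iten M_*$ fails the DPr for every infinite-dimensional von Neumann algebra $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $zM$ be the full summand, where $z$ is a central projection. Being a diffuse factor, it has the form $M_3(Q)$. The factor $Q$ is full, since a centralizing sequence $(x_n)$ of $Q$ gives the centralizing sequence $(1\otimes x_n)$ of $M_3(Q)$. Fix a faithful normal state $\varphi$ of $Q$, with $Q_0$ and $\sigma$ as in \eqref{e:KMS}. We identify $(zM)^*$ with the $3\times3$ matrices over $Q^*$ through $X(y)=\sum_{i,j}X_{ij}(y_{ji})$. The module actions then become matrix products. Normal functionals on $zM$ are extended by zero to $(1-z)M$.

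Choose mutually orthogonal positive norm-one elements $b_1,b_2,\ldots$ of $A$, and states $\rho_n$ with $\rho_n(b_n)=1$. Then $\rho_n(b_m)=0$ for $m\neq n$. In case $(b)$ we take projections and normal states. Put
\[
\psi=\tfrac13\Tr\otimes\varphi,\qquad\Phi=\rho_1\otimes\psi,\qquad c=2\sqrt3 .
\]
Suppose that the tensor product has the DPr. In either case, Proposition~\ref{p:criteria} gives the following statement.
\begin{itemize}
\item[$(*)$] If $G\in\operatorname{span}\{\rho_n\}\otimes M_*$, $\|G\|\leq c$ and $\eta>0$, then $G$ is the pointwise limit of a net of bilinear forms $G_\gamma$ on $A\times M$ with $\|G_\gamma\|\leq c$ and $\|G_\gamma+c\Phi\|>2c-\eta$.
\end{itemize}
We derive a contradiction in four steps.

\smallskip
\emph{Step 1: the forms.} For $\theta\in\CC^3$, regarded as a column, and $a\in Q_0$, put
\[
K_\theta=\begin{pmatrix}0&\theta_3&-\theta_2\\-\theta_3&0&\theta_1\\\theta_2&-\theta_1&0\end{pmatrix},\qquad
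Y(\theta_1,\theta_2,a)=\begin{pmatrix}0&\varphi\cdot a&-\theta_2\varphi\\-\varphi\cdot a&0&\theta_1\varphi\\\theta_2\varphi&-\theta_1\varphi&0\end{pmatrix}.
\]
We have $K_\theta\theta=0$, $\theta^{t}K_\theta=0$ and $K_\theta^*K_\theta=|\theta|^2 1-\theta\theta^*$. Hence $\|K_\theta\otimes\varphi\|=2|\theta|$, where $|\theta|$ is the Euclidean norm. For $\theta\in\TT^3$, the matrix $w_\theta=K_\theta^*/\sqrt3\in zM$ is a partial isometry, and
\begin{gather}
z-w_\theta w_\theta^*=\tfrac13\theta\theta^*,\qquad z-w_\theta^*w_\theta=\tfrac13\bar\theta\theta^{t},\label{e:supports}\\
Y(\theta_1,\theta_2,\theta_3a)(w_\theta)=\tfrac2{\sqrt3}\bigl(2+\varphi(a)\bigr).\label{e:value}
\end{gather}
Multiplying $Y(1,1,a)$ on both sides by $\operatorname{diag}(d_1,d_2,d_3)$ gives $Y(d_2d_3,d_1d_3,d_1d_2a)$. So the number
\[
F(a)=\|Y(\theta_1,\theta_2,\theta_3a)\|
\]
does not depend on $\theta\in\TT^3$. The function $F$ is convex and invariant under rotations, and it satisfies $F(a)\geq\|\varphi\cdot a\|$, $F(0)=2\sqrt2<c$ and $F(1)=c$.

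Let $E\subset Q_0$ be a $d$-dimensional subspace containing $1$, and let $0<\eta<1$. Norm $E$ so that its unit ball is $\{a\in E\colon F(a)\leq c\}$. Then $F=c$ on the unit sphere. Take $V\colon\ell_\infty^d\to E$ from Lemma~\ref{l:contact}, with $v=1$ and $\ell=\varphi|_E$. Define
\[
G(x,\cdot)=Y\bigl(\rho_1(x),\rho_2(x),V(\rho_3(x),\dots,\rho_{d+2}(x))\bigr)\qquad(x\in A).
\]
By convexity, $\|G\|\leq c$. Write $x_\theta=\theta_1b_1+\theta_2b_2+\theta_3b_3$. By \eqref{e:value},
\begin{equation}\label{e:almost}
\re G(x_\theta,w_\theta)>c-2\eta\qquad(\theta\in\TT^3).
\end{equation}

\smallskip
\emph{Step 2: nearby forms satisfy commutation relations.} Let $(G_\gamma)$ be the net given by $(*)$ for this $G$ and $\eta$. Let $\Theta\subset\TT^3$ be the finite group of triples of sixth roots of unity. Take $s\in\Ball_{\ell_\infty^d}$ such that $a=Vs$ has norm one in $E$, and put $b_s=\sum_is_ib_{i+2}$. Suppressing $\gamma$, denote by $X_1$, $X_2$ and $X_s$ the restrictions to $zM$ of $G_\gamma(b_1,\cdot)$, $G_\gamma(b_2,\cdot)$ and $G_\gamma(b_s,\cdot)$.

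For $\theta\in\Theta$, the functional $X=\theta_1X_1+\theta_2X_2+\theta_3X_s$ has norm at most $c$. It converges weak$^*$ to $Y=Y(\theta_1,\theta_2,\theta_3a)$, which has norm $c$. Since $\varphi\cdot a=\sigma(a)\cdot\varphi$, direct multiplication shows that
\[
Y\cdot\begin{pmatrix}\theta_1\\\theta_2\\\theta_3a\end{pmatrix}=0,\qquad
\begin{pmatrix}\theta_1&\theta_2&\theta_3\sigma(a)\end{pmatrix}\cdot Y=0 .
\]
Complete this column and this row to square matrices by zeros. By Lemma~\ref{l:support}$(b)$, the same two products with $X$ in place of $Y$ tend to zero in norm. They are quadratic in $\theta$, and distinct quadratic monomials are distinct characters of $\Theta$. So each of their coefficients tends to zero.

We read off the coefficient of $\theta_1\theta_3$ in the second entry of the first product, and that of $\theta_2\theta_3$ in the first entry of the second product:
\[
\|(X_1)_{23}\cdot a+(X_s)_{21}\|\to0,\qquad\|(X_s)_{21}+\sigma(a)\cdot(X_2)_{31}\|\to0 .
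\]
Thus $\|(X_1)_{23}\cdot a-\sigma(a)\cdot(X_2)_{31}\|\to0$. This relation no longer involves $s$ and is linear in $a$. By Lemma~\ref{l:contact}, it holds for all $a\in E$. The case $a=1$ allows us to replace $(X_2)_{31}$ by $(X_1)_{23}$. So $h=(X_1)_{23}$ satisfies
\[
\|h\cdot a-\sigma(a)\cdot h\|\to0\quad(a\in E),\qquad h\to\varphi\ \text{ weak}^*.
\]

Now consider the naturally directed set of triples $\alpha=(E,S,\eta)$, where $S\subset Q$ is finite. For each $\alpha$, choose $G_\alpha=G_\gamma$ with $\gamma$ so large that \eqref{e:almost} holds for $G_\gamma$ and all $\theta\in\Theta$, that $|h-\varphi|<\eta$ on $S$, and that $\|h\cdot a-\sigma(a)\cdot h\|\leq\eta\|a\|$ on $E$. From now on $X_r$ denotes $G_\alpha(b_r,\cdot)|_{zM}$ for $r=1,2,3$, and $h_\alpha=(X_1)_{23}$. We have $\|G_\alpha\|\leq c$ and
\begin{gather}
\|G_\alpha+c\Phi\|\to2c,\qquad G_\alpha(x_\theta,w_\theta)\to c\quad(\theta\in\Theta),\label{e:net1}\\
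h_\alpha\to\varphi\ \text{ weak}^*,\qquad\|h_\alpha\cdot a-\sigma(a)\cdot h_\alpha\|\to0\quad(a\in Q_0).\label{e:net2}
\end{gather}

\smallskip
\emph{Step 3: norm convergence.} Put $X_\theta=\sum_r\theta_rX_r=G_\alpha(x_\theta,\cdot)|_{zM}$. By \eqref{e:net1}, \eqref{e:supports} and Lemma~\ref{l:support}$(a)$, both $X_\theta\cdot\theta$ and $\theta^t\cdot X_\theta$ tend to zero in norm for $\theta\in\Theta$. Comparing coefficients again gives
\[
\|(X_r)_{ij}+(X_j)_{ir}\|\to0,\qquad\|(X_r)_{ij}+(X_i)_{rj}\|\to0\qquad(1\leq r,i,j\leq3).
\]
So $(X_r)_{ij}$ is asymptotically antisymmetric in all three indices. This means that
\begin{equation}\label{e:shape}
\|X_\theta-K_\theta\otimes h_\alpha\|\to0\qquad(\theta\in\Theta).
\end{equation}
For $y\in\Ball_Q$ we have $(K_\theta\otimes h_\alpha)(w_\theta\otimes y)=c\,h_\alpha(y)$. Since $\|X_\theta\|\leq c$, it follows that $\limsup\|h_\alpha\|\leq1$. By \eqref{e:net2} and Proposition~\ref{p:rigid}, $\|h_\alpha-\varphi\|\to0$. Hence
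\begin{equation}\label{e:norm}
\|X_\theta-K_\theta\otimes\varphi\|\to0\qquad(\theta\in\Theta).
\end{equation}

\smallskip
\emph{Step 4: the forms ignore small corners.} By \eqref{e:net1}, there are $y_\alpha\in\Ball_M$ with $\|G_\alpha(\cdot,y_\alpha)\|\to c$ and, after rotation, $\psi(y_\alpha)\to1$. We show that in fact $\|G_\alpha(\cdot,y_\alpha)\|\to0$.

First consider the unit of $M$. For $\theta\in\Theta$, the contractions $\frac13\theta\theta^t\in zM$ and $1-z$ are orthogonal to $w_\theta$. By \eqref{e:net1} and Lemma~\ref{l:convex}, applied to $G_\alpha/c$,
\[
\|G_\alpha(\cdot,\theta\theta^t)\|\to0,\qquad\|G_\alpha(\cdot,1-z)\|\to0.
\]
The average of $\theta\theta^t$ over $\theta\in\{-1,1\}^3$ is $z$. Therefore
\begin{equation}\label{e:unit}
\|G_\alpha(\cdot,1)\|\to0 .
\end{equation}

Next, $y_\alpha$ is close to a modification of $1$ of the form \eqref{e:glue}. The positive element $t_\alpha=1-\frac12(y_\alpha+y_\alpha^*)$ satisfies $\psi(t_\alpha)\to0$. Choose $\delta_\alpha>0$ with $\delta_\alpha\to0$ and $\psi(t_\alpha)/\delta_\alpha\to0$. Let $e_\alpha$ be the spectral projection of $t_\alpha$ for $[\delta_\alpha,\infty)$, so that $\psi(e_\alpha)\to0$. Both $(y_\alpha-1)^*(y_\alpha-1)$ and $(y_\alpha-1)(y_\alpha-1)^*$ are dominated by $2t_\alpha$. Hence, with $d_\alpha=e_\alpha(y_\alpha-1)e_\alpha$,
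\begin{equation}\label{e:corner}
\|y_\alpha-1-d_\alpha\|\leq2\sqrt{2\delta_\alpha}\to0 .
\end{equation}

Fix $\theta\in\Theta$, and put $v_\alpha=(1-e_\alpha)w_\theta(1-e_\alpha)\in zM$. As $\psi$ is faithful on $zM$, we have $ze_\alpha\to0$ strong$^*$, and so $v_\alpha\to w_\theta$ weak$^*$. The norm convergence \eqref{e:norm} now yields
\[
G_\alpha(x_\theta,v_\alpha)=X_\theta(v_\alpha)\to(K_\theta\otimes\varphi)(w_\theta)=c .
\]
The contractions $v_\alpha$ and $d_\alpha/2$ are orthogonal, so $\|G_\alpha(\cdot,d_\alpha)\|\to0$ by Lemma~\ref{l:convex}. Together with \eqref{e:unit} and \eqref{e:corner}, this gives $\|G_\alpha(\cdot,y_\alpha)\|\to0$, the desired contradiction.
\end{proof}

Diffuse algebras are infinite-dimensional, and their direct summands are diffuse. So Theorem~\ref{t:main} is proved. For II$_1$ factors, part $(a)$ takes the following form.

\begin{corollary}
For a II$_1$ factor $M$ with separable predual, the following are equivalent:
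\begin{enumerate}[$(a)$]
\item $M$ has property $\Gamma$;
\item $M_*\iten M_*$ has the DPr;
\item $L_1[0,1]\iten M_*$ has the DPr.
\end{enumerate}
\end{corollary}

Combining Theorems~\ref{t:known} and~\ref{t:full} with \cite[Theorem 5.4]{MR}, we also find the phenomenon of \cite{Ham1} among von Neumann algebras.

\begin{corollary}
Every diffuse full factor with separable predual has the DPr and fails the WODP.
\end{corollary}

Our classification is complete for injective products of separable preduals, but not for projective products of C$^*$-algebras. Theorem~\ref{t:nuclear} uses approximation in norm, while Theorem~\ref{t:full} uses a von Neumann algebra as one of the factors. Neither applies to the following two cases.

\begin{problem}
Does $R\pten R$ have the DPr, where $R$ is the hyperfinite II$_1$ factor? Does $C_r^*(\mathbb F_2)\pten C_r^*(\mathbb F_2)$?
\end{problem}

\end{document}
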